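\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsfonts}

\providecommand{\e}{\mathrm{e}}
\providecommand{\bvec}[1]{\mathbf{#1}}
\DeclareMathOperator{\re}{Re}

\title{Contact Correlators of Any Number of Points from Classical Scalar
Field Theory on $AdS_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We evaluate the tree level contact diagram on $AdS_{d+1}$ for any number
$n$ of points and arbitrary conformal dimensions. For small cross ratios
it is a sum of $2^{n-1}-n$ explicit hypergeometric series. At every
configuration of distinct points it is a single integral over an
everywhere convergent series. The result disproves and corrects, for all
$n\ge5$, a conjectured formula for the one-loop conformal integral.
\end{abstract}
\newpage

\section{Introduction}
\label{intro}
In the $AdS/CFT$ correspondence \cite{Maldacena,Gubser,Witten} the
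classical action of a bulk field theory generates the correlators of a
conformal field theory on the boundary. M\"uck and Viswanathan
\cite{Mueck} applied this to a scalar field with polynomial interaction.
To first order in the couplings they found the $3$-point function and
reduced the $4$-point function to one integral over a hypergeometric
function. For general $n$ they stopped at an $(n-1)$-fold parameter
integral. Our purpose is to finish the calculation for all $n$, without
assuming that the dimensions are equal.

The case $n=4$ is by now well understood \cite{DHoker,Dolan}. For any
$n$ the diagram is proportional to Symanzik's conformal integral
\cite{Symanzik}. It can be written as an $n(n-3)/2$-fold Mellin--Barnes
integral \cite{Symanzik,Penedones} or as an $(n-3)$-fold integral over a
Gauss function \cite{AM1}. Series for $n=6$ were derived in
\cite{Hexagon}, and there is an algorithm that produces series for a
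given $n$ \cite{Banik}. The Yangian symmetry of the integral
\cite{Loebbert,Rigatos} leads to a hypergeometric system of Gelfand,
Kapranov and Zelevinsky (GKZ). Pal and Ray \cite{Pal} therefore wrote it
as a sum over the simplices of a regular triangulation, with
coefficients inferred from examples. General expansions of this type
are derived in \cite{Klausen,Matsubara}. These methods require a
triangulation as input, and the series they give converge only in
restricted domains. The closest work to ours is that of Alkalaev and
Mandrygin \cite{AM1,AM2}, who conjectured an explicit formula for all
$n$ as a sum of $\binom n3$ series. It is still stated as a conjecture
in \cite{AMZ}.

We obtain three results. The first is the expansion \eqref{tree:main},
which is explicit for all $n$ and is proved on a polydisc whose radius
does not depend on $n$. It has the general form expected from
\cite{Pal,Klausen}, and its terms are labelled by graphs that De Loera,
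Sturmfels and Thomas \cite{DST} used to triangulate the second
hypersimplex. Second, it follows that the conjecture of \cite{AM1,AM2}
is false for every $n\ge5$, and we supply the missing terms. The third
result consists of \eqref{all:main} and \eqref{all:series}, which hold
at \emph{every} configuration of distinct points. To our knowledge no
formula of this kind was available for general $n$.

Let us collect the known facts that we need. To first order, a vertex
$\phi_1\cdots\phi_n$ contributes to the connected $n$-point function a
constant multiple of
\begin{equation}
\label{intro:In}
  I_n=\int\frac{d^{d+1}y}{y_0^{d+1}}\prod_{i=1}^n
  \left(\frac{y_0}{y_0^2+|\bvec{y}-\bvec{x}_i|^2}\right)^{\Delta_i}
  =\frac{\pi^{\frac d2}\,\Gamma\left(\frac{\Sigma-d}{2}\right)}
  {\prod_i\Gamma(\Delta_i)}\,D(\Delta;X),
\end{equation}
where $\Sigma=\sum_i\Delta_i>d$, $X_{ij}=|\bvec{x}_i-\bvec{x}_j|^2$ and
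\cite{Mueck,Penedones}
\begin{equation}
\label{intro:D}
  D(\Delta;X)=\int\limits_0^\infty\prod_{i=1}^n d\alpha_i\,
  \alpha_i^{\Delta_i-1}\,
  \exp\Bigl(-\sum_{i<j}\alpha_i\alpha_jX_{ij}\Bigr).
\end{equation}
The conformal integral of \cite{AM1,AM2} is
$2D/\prod_i\Gamma(\Delta_i)$. We treat the $X_{ij}$ as independent
variables, so that the results hold in any dimension $d$. We take
$n\ge4$ and assume throughout that
\begin{equation}
\label{intro:conv}
  0<\re\Delta_i<\tfrac12\re\Sigma\qquad(i=1,\ldots,n).
\end{equation}
Equal positive dimensions always satisfy this. Under
\eqref{intro:conv}, $D$ is holomorphic in $\Delta$ and $X$ for
$\re X_{ij}>0$. Indeed, in the sector $\alpha_1\ge\alpha_2\ge\cdots$ one
writes
\[ \prod_i\alpha_i^{\Delta_i}=(\alpha_1\alpha_2)^{\Sigma/2}
  (\alpha_2/\alpha_1)^{\Sigma/2-\Delta_1}
  \prod_{j\ge3}(\alpha_j/\alpha_2)^{\Delta_j}, \]
and keeping only the term with $X_{12}$ in the exponential gives an
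integrable bound.

For a pair $e=\{i,j\}$ let $a_e\in\mathbb{Z}^n$ have entries $1$ in the
places $i,j$ and $0$ elsewhere. For an array $\mu=(\mu_e)$ we write
$\ell(\mu)=\sum_e\mu_ea_e$, $X^\mu=\prod_eX_e^{\mu_e}$ and
$\partial_e=\partial/\partial X_e$. By rescaling $\alpha_i$, and from
$\partial_eD(\Delta)=-D(\Delta+a_e)$, one sees that $f=D$ solves the GKZ
system
\begin{equation}
\label{intro:gkz}
  \Bigl(\sum_{j\ne i}X_{ij}\partial_{ij}+\Delta_i\Bigr)f=0,\qquad
  \partial^\mu f=\partial^{\mu'}f\quad
  \text{whenever }\ell(\mu)=\ell(\mu').
\end{equation}
We use one theorem on such systems \cite{GKZ,Adolphson}. For nonresonant
parameters, the local solutions at a generic point form a space whose
dimension is the normalized volume of the convex hull of the $a_e$. Here
nonresonance means
\begin{equation}
\label{intro:nonres}
  \Delta_i\notin\mathbb{Z},\qquad
  \tfrac12\Sigma-\Delta_i\notin\mathbb{Z}\qquad(i=1,\ldots,n).
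\end{equation}
The convex hull is a doubled $(n-1)$-simplex with its $n$ unit corners
removed, so the dimension is $2^{n-1}-n$. Condition
\eqref{intro:nonres} is needed only at an intermediate step.

Sec.~\ref{kin} introduces the cross ratios and the graphs that label the
series. In Sec.~\ref{tree} we derive the expansion for small cross
ratios, and in Sec.~\ref{all} we continue it to all configurations and
treat the logarithmic cases. Small values of $n$ and the conjecture of
\cite{AM1,AM2} are discussed in Sec.~\ref{cases}. We conclude in
Sec.~\ref{conc}.

\section{Cross Ratios and Star Polygons}
\label{kin}
Place the labels $1,\ldots,n$ on a circle and read them modulo $n$. An
\emph{arc} is a set $[i,j]=\{i,i+1,\ldots,j\}$, and we write
$\Delta_I=\sum_{i\in I}\Delta_i$. Two distinct labels $a,b$ define a
\emph{split} of the circle into the arcs $[a+1,b]$ and $[b+1,a]$. A
split is called a \emph{channel} if both arcs have at least two points.
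There are $n(n-3)/2$ channels. To each split we assign
\begin{equation}
\label{kin:u}
  u_{ab}=\frac{X_{a+1,b}\,X_{a,b+1}}{X_{ab}\,X_{a+1,b+1}},
\end{equation}
where a factor $X_{ii}$ is to be omitted. For a channel $c=\{a,b\}$ this
is a conformal cross ratio $u_c$.

The product of \eqref{kin:u} over all splits that separate $i$ from $j$
telescopes,
\begin{equation}
\label{kin:tele}
  \prod_{a\in[i,j-1]}\ \prod_{b\in[j,i-1]}u_{ab}=X_{ij}^{-2}.
\end{equation}
This is the familiar decomposition into circular splits \cite{Bandelt}.
There are as many splits as pairs, so the $\ln u_{ab}$ are linear
coordinates on the space of the $\ln X_{ij}$.

Let $\delta$ be an array with $\ell(\delta)=\Delta$. If $I$ is either
arc of a split, then
$\sum_{i\in I,\,j\notin I}\delta_{ij}=\Delta_I-2\sum_{e\subset I}\delta_e$.
Hence \eqref{kin:tele} gives
\begin{equation}
\label{kin:mono}
  X^{-\delta}=L\prod_cu_c^{\frac12\Delta_{I}-\sum_{e\subset I}\delta_e},
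  \qquad
  L=\prod_{i=1}^n\left(\frac{X_{i-1,i+1}}{X_{i-1,i}X_{i,i+1}}
  \right)^{\Delta_i/2},
\end{equation}
where $c$ runs over the channels and $I$ is either arc of $c$.

For integers $k=(k_c)$ we have $u^k=\prod_cu_c^{k_c}=X^{-\nu(k)}$ with
\begin{equation}
\label{kin:nu}
  \nu_{ij}(k)=k_{ij}+k_{i-1,j-1}-k_{i-1,j}-k_{i,j-1},
\end{equation}
where $k_{ab}=0$ unless $\{a,b\}$ is a channel. Since the $u_c$ are
cross ratios, $\ell(\nu(k))=0$. Conversely, \eqref{kin:mono} with
$\Delta=0$ shows that every integer array with $\ell(\nu)=0$ equals
$\nu(k)$ for exactly one $k$, namely $k_c=-\sum_{e\subset I}\nu_e$.

Now let $S$ be a set of $2p+1\ge3$ labels. There are $2^{n-1}-n$ such
odd sets, and sums over $S$ will always run over all of them. In each
channel exactly one arc contains at most $p$ points of $S$. We call it
the \emph{minor arc} $I_c(S)$. Let $T_S$ be the graph of those pairs
$\{i,j\}$ for which both $[i,j]$ and $[j,i]$ contain at least $p+1$
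points of $S$. No edge of $T_S$ lies inside a minor arc, whereas every
other pair consists of the end points of a minor arc. Thus the minor
arcs determine $T_S$.

To describe $T_S$, number the points of $S$ cyclically as
$s_0,\ldots,s_{2p}$. The arcs $[i,j]$ and $[j,i]$ overlap only in $i$
and $j$, so each edge has an end in $S$. By definition, $s_a$ is joined
exactly to the points of $[s_{a+p},s_{a+p+1}]$. Hence $T_S$ has $n$
edges. The edges $\{s_a,s_{a+p}\}$ form a single cycle through $S$, a
star polygon, and each point $v\notin S$ is attached to it by one leg.
In particular $T_S$ determines $S$. These graphs are the thrackles of
\cite{DST}.

The vectors $a_e$, $e\in T_S$, have determinant $\pm2$, because removing
the legs leaves an odd cycle. There is therefore a unique array
$\delta^S=\delta^S(\Delta)$ supported on $T_S$ with
$\ell(\delta^S)=\Delta$. It is
\begin{equation}
\label{kin:delta}
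  \delta^S_e=\begin{cases}
  \Delta_v&\text{for the leg at }v\notin S,\\
  \Delta_{[s_a,s_{a+p}]}-\frac12\Sigma&\text{for }e=\{s_a,s_{a+p}\}.
  \end{cases}
\end{equation}
To check this at the vertex $s_a$, note that $[s_a,s_{a+p}]$,
$[s_{a+p+1},s_a]$ and the outer ends of the legs at $s_a$ together cover
$s_a$ twice and every other label once. By \eqref{kin:mono},
\begin{equation}
\label{kin:lead}
  X^{-\delta^S}=L\prod_cu_c^{\frac12\Delta_{I_c(S)}}.
\end{equation}

Finally, let $K_S$ be the set of integer $k$ for which
$m_e=-\nu_e(k)\ge0$ for all $e\notin T_S$. These $m_e$ may be prescribed
freely. Indeed, $\ell(\nu)=0$ is then solved by
\begin{equation}
\label{kin:m}
  \nu_e=\delta^S_e(\ell(m))\quad(e\in T_S),\qquad\text{and}\qquad
  k_c=\sum_{e\subset I_c(S)}m_e\ge0.
\end{equation}
The $\nu_e$ are integers by \eqref{kin:delta}, since the entries of
$\ell(m)$ have an even sum.

\section{Series Expansion at Tree Level}
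\label{tree}
In this section we assume, in addition to \eqref{intro:conv}, that
\begin{equation}
\label{tree:gen}
  \Delta_I-\tfrac12\Sigma\notin\mathbb{Z}\qquad
  \text{for the arcs $I$ of every channel.}
\end{equation}
This restriction is removed in Sec.~\ref{all}. For $k\in K_S$ and
$\nu=\nu(k)$ define
\begin{equation}
\label{tree:A}
  A_S(k)=\frac L2\prod_cu_c^{\frac12\Delta_{I_c(S)}+k_c}
  \prod_{e\in T_S}\Gamma\left(\delta^S_e+\nu_e\right)
  \prod_{e\notin T_S}\frac{(-1)^{\nu_e}}{(-\nu_e)!},
\end{equation}
and let $\Phi_S=\sum_{k\in K_S}A_S(k)$. No Gamma function in
\eqref{tree:A} is singular. For a leg we have $\re\delta^S_e>0$ and, by
\eqref{kin:m}, $\nu_e\ge0$. The same holds for an edge of the star whose
arc omits only one point $v$, where $\delta^S_e=\frac12\Sigma-\Delta_v$.
For all remaining edges $\delta^S_e\notin\mathbb{Z}$ by
\eqref{tree:gen}.

We begin with convergence. Put $q(\nu)=\nu!$ for $\nu\ge0$ and
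$q(\nu)=1/|\nu|!$ for $\nu<0$. By the formulae of Stirling and Euler,
the factor belonging to any pair $e$ in \eqref{tree:A} is bounded by
$C(1+|\nu_e|)^Cq(\nu_e)$, locally uniformly in $\Delta$. For integers
$P,Q\ge0$ one has $q(P-Q)\le2^QP!/Q!$. Taking $P=k_{ij}+k_{i-1,j-1}$ and
$Q=k_{i-1,j}+k_{i,j-1}$ gives
\[ q(\nu_{ij})\le2^{P+Q}\,
  \frac{k_{ij}!\,k_{i-1,j-1}!}{k_{i-1,j}!\,k_{i,j-1}!}. \]
In the product over all pairs, each $k_c$ occurs twice in a numerator
and twice in a denominator, so that the factorials cancel. With
$|k|=\sum_ck_c$ we are left with
\begin{equation}
\label{tree:bound}
  \prod_eq(\nu_e)\le16^{|k|}.
\end{equation}
Thus $\Phi_S=X^{-\delta^S}f_S(u)$, where $f_S$ is holomorphic in the
polydisc $|u_c|<1/16$ and in $\Delta$, and $f_S(0)\ne0$. Let $\Omega$ be
the connected open set of positive $X$ with all $u_c<1/16$.

Next, the $\Phi_S$ are linearly independent on $\Omega$. If $S\ne S'$,
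their minor arcs differ in some channel $c$. The two exponents of $u_c$
in \eqref{kin:lead} then differ by $\Delta_I-\frac12\Sigma$, which is
not an integer. Hence the $\Phi_S$ are joint eigenfunctions of the
monodromies $u_c\to\e^{2\pi i}u_c$ with distinct sets of eigenvalues.

They also solve \eqref{intro:gkz}. Using \eqref{kin:m}, we may write
\[ \Phi_S=\frac12\sum_{m\ge0}\ \prod_{e\notin T_S}
  \frac{(-X_e)^{m_e}}{m_e!}\prod_{e\in T_S}
  \Gamma(\delta_e)X_e^{-\delta_e},\qquad
  \delta=\delta^S(\Delta+\ell(m)). \]
Each term obeys the homogeneity equations. Moreover
$\partial_e\Phi_S(\Delta)=-\Phi_S(\Delta+a_e)$. For $e\notin T_S$ this
follows by shifting $m_e$. For $e\in T_S$ it holds because adding $a_e$
to $\Delta$ raises $\delta_e$ by one and leaves the other exponents
unchanged. The shift preserves \eqref{intro:conv} and \eqref{tree:gen},
so the relation can be iterated, and the remaining equations of
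\eqref{intro:gkz} follow.

Let $G$ be the set of complex $\Delta$ that satisfy \eqref{intro:conv},
\eqref{intro:nonres} and \eqref{tree:gen}. It is connected, being a
convex domain with a locally finite family of complex hyperplanes
removed. For $\Delta\in G$ we have found $2^{n-1}-n$ independent
solutions, and so
\begin{equation}
\label{tree:C}
  D=\sum_SC_S(\Delta)\,\Phi_S\qquad\text{on }\Omega.
\end{equation}
The $C_S$ are holomorphic on $G$. To see this near a given $\Delta$,
evaluate \eqref{tree:C} at $2^{n-1}-n$ points of $\Omega$ for which the
matrix of values of the $\Phi_S$ is invertible.

To find the coefficients, let $X(t)$ be obtained from $X$ by replacing
$u_c$ with $tu_c$ in every channel, keeping the $u_{i-1,i}$, and hence
$L$, fixed. This multiplies $A_S(k)$ by $t^{\gamma_S(k)}$, where
\begin{equation}
\label{tree:gamma}
  \gamma_S(k)=|k|+\frac12\sum_c\Delta_{I_c(S)}.
\end{equation}
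Fix $S$ and choose a real $\Delta\in G$ with $\delta^S_e>0$ for all
$e\in T_S$. Such $\Delta$ form a nonempty open subset of
$\mathbb{R}^n$, because positive values of the $\delta^S_e$ may be
chosen freely and imply \eqref{intro:conv}. Compare the exponents in
\eqref{kin:mono} for the two arcs of a channel. Since $\delta^S\ge0$,
the minor arc has the smaller value of $\Delta_I$, strictly so by
\eqref{tree:gen}. Therefore $\gamma_{S'}(0)>\gamma_S(0)$ for all
$S'\ne S$, and $\Phi_{S'}/\Phi_S\to0$ along $X(t)$ as $t\to0$.

On the other hand, substitute $z_e=\alpha_i\alpha_jX_{ij}$,
$e=\{i,j\}\in T_S$, in \eqref{intro:D}. For $f\notin T_S$ let
$k^f\in K_S$ correspond to $m_f=1$ with all other $m_e=0$. One finds
\[ D=\frac12X^{-\delta^S}\int\limits_0^\infty
  \prod_{e\in T_S}dz_e\,z_e^{\delta^S_e-1}\e^{-z_e}\,
  \exp\Bigl(-\sum_{f\notin T_S}u^{k^f}
  \prod_{e\in T_S}z_e^{\nu_e(k^f)}\Bigr). \]
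Each $k^f$ is nonnegative and nonzero. Hence the last exponential is at
most $1$ and tends to $1$ as $t\to0$. Dominated convergence gives
$D/\Phi_S\to1$, so that $C_S=1$ on an open set of real $\Delta$. By the
identity theorem $C_S=1$ on all of $G$, and this argument applies to
each $S$ in turn. Condition \eqref{intro:nonres} can now be dropped by
continuity. We have proved that, under \eqref{intro:conv} and
\eqref{tree:gen},
\begin{equation}
\label{tree:main}
  \boxed{\;D(\Delta;X)=
  \sum_{\substack{S\subset\{1,\ldots,n\}\\|S|=3,5,7,\ldots}}\
  \sum_{k\in K_S}A_S(k)\qquad\text{if all }u_c<\tfrac1{16}.\;}
\end{equation}

The number of series in this expansion cannot be reduced. Suppose that
near $u=0$ the function $D/L$ is a finite sum of terms
$f(u)\prod_cu_c^{\beta_c}$ with single-valued holomorphic $f$. The
decomposition into eigenfunctions of the monodromies is unique, and no
$\Phi_S$ vanishes. Hence each of the $2^{n-1}-n$ exponents in
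\eqref{kin:lead} must occur among the $\beta$, modulo integers.

\section{Continuation to All Configurations}
\label{all}
Eqn.~\eqref{tree:main} does not yet give the Euclidean correlator. For
points of $\mathbb{R}^d$, Ptolemy's inequality for
$\bvec{x}_1,\ldots,\bvec{x}_4$ reads
\[ \sqrt{u_{13}}+\sqrt{u_{24}u_{25}\cdots u_{2n}}\ge1, \]
so that some cross ratio is at least $1/4$. We shall sum the series
outside its polydisc by the classical method of Borel and Mittag-Leffler
\cite{Hardy}. This is possible because the sum over $S$ is holomorphic
in a whole sector of the scaling variable $t$.

Let the $X_{ij}>0$ be arbitrary and put $F(t)=D(\Delta;X(t))$. By
\eqref{kin:tele}, $X_{ij}(t)=X_{ij}t^{-w_{ij}/2}$, where
$w_{ij}=|i-j|(n-|i-j|)-2$ counts the channels that separate $i$ from
$j$. The largest and the smallest $w_{ij}$ differ by
$h=\lfloor(n-2)^2/4\rfloor$. If $\bar w$ is the mean of these two
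values, the homogeneity of $D$ gives
\[ F(t)=t^{\bar w\Sigma/4}\,
  D\bigl(\Delta;X_{ij}t^{(\bar w-w_{ij})/2}\bigr). \]
The arguments on the right have phases of modulus at most
$h|\arg t|/4$. Thus $F$ is holomorphic, on the Riemann surface of
$\ln t$, in the sector
\begin{equation}
\label{all:sector}
  |\arg t|<\pi\epsilon,\qquad
  \epsilon=\frac{2}{\lfloor(n-2)^2/4\rfloor}.
\end{equation}
By \eqref{tree:main} and the identity theorem,
\begin{equation}
\label{all:F}
  F(t)=\sum_S\sum_{k\in K_S}A_S(k)\,t^{\gamma_S(k)}
\end{equation}
in the part of this sector where $16|t|\max_cu_c<1$.

Consider $g(\zeta)=F(\zeta^{-\epsilon})/\zeta$, which is holomorphic for
$|\arg\zeta|<\pi$. Since $\re\gamma_S(0)>0$, \eqref{all:F} shows that
$g=O(|\zeta|^{-1-\kappa})$ at infinity for some $\kappa>0$. For $R>0$
let $H_R$ be the contour $\zeta=R+s\,\e^{\pm3\pi i/4}$, $s\ge0$,
oriented upwards, and define
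\[ B(r)=\frac1{2\pi i}\int_{H_R}d\zeta\,\e^{r\zeta}g(\zeta),
  \qquad r>0. \]
By Cauchy's theorem $B$ does not depend on $R$. For large $R$ the series
\eqref{all:F} converges uniformly on $H_R$, and Hankel's integral for
$1/\Gamma$ yields
\[ B(r)=\sum_S\sum_{k\in K_S}A_S(k)\,
  \frac{r^{\epsilon\gamma_S(k)}}{\Gamma(1+\epsilon\gamma_S(k))}. \]
By \eqref{tree:bound}, this series converges absolutely for all $r$ and
all values of the cross ratios.

Now take $R=\frac12$. On this contour $g$ is absolutely integrable and
$\re\zeta\le\frac12$. Hence $|B(r)|\le C\e^{r/2}$, and Fubini's theorem
gives
\[ \int\limits_0^\infty dr\,\e^{-r}B(r)
  =\frac1{2\pi i}\int_{H_{1/2}}d\zeta\,\frac{g(\zeta)}{1-\zeta}
  =g(1)=F(1), \]
where the contour was closed to the right. We conclude that, for all
$X_{ij}>0$,
\begin{equation}
\label{all:main}
  \boxed{\;D(\Delta;X)=\int\limits_0^\infty dr\,\e^{-r}
  \sum_S\sum_{k\in K_S}A_S(k)\,
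  \frac{r^{\epsilon\gamma_S(k)}}{\Gamma(1+\epsilon\gamma_S(k))}.\;}
\end{equation}
The ingredients are given in \eqref{tree:A}, \eqref{tree:gamma} and
\eqref{all:sector}, and the sums must be taken before the integral.
Together with \eqref{intro:In}, this expresses the $n$-point function as
a single integral at any configuration of distinct points.

The integral can also be traded for a sum. Choose $0<\rho<1$ with
$16\rho^{2\epsilon}\max_cu_c<1$. The map
$t=[\rho(1+z)/(1-z)]^{2\epsilon}$ takes the unit disc onto the sector
\eqref{all:sector}, so the Taylor series of $F$ in $z$ converges for
$|z|<1$. Its coefficients can be read off term by term from
\eqref{all:F}, which converges uniformly near $z=0$. They involve the
Mittag-Leffler polynomials, defined by
$[(1+z)/(1-z)]^x=\sum_NM_N(x)z^N$. Setting $t=1$ we obtain
\begin{equation}
\label{all:series}
  D(\Delta;X)=\sum_{N=0}^\infty\left(\frac{1-\rho}{1+\rho}\right)^{N}
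  \sum_S\sum_{k\in K_S}A_S(k)\,\rho^{2\epsilon\gamma_S(k)}
  M_N\bigl(2\epsilon\gamma_S(k)\bigr).
\end{equation}
Taken in the order written, the sums converge geometrically.

It remains to remove \eqref{tree:gen}, which fails, for example, for
equal dimensions and even $n$. Replace $\Delta_1$ by $\Delta_1+\eta$.
Every $\Delta_I-\frac12\Sigma$ then moves by $\pm\eta/2$, so that
\eqref{intro:conv} and \eqref{tree:gen} hold for $0<|\eta|\le\eta_0$ if
$\eta_0$ is small. As $D$ is holomorphic in $\eta$, its value at
$\eta=0$ is its mean over the circle $|\eta|=\eta_0$. All the estimates
above are uniform on that circle, and the mean may be taken term by
term. Therefore \eqref{tree:main}, \eqref{all:main} and
\eqref{all:series} hold for \emph{all} dimensions obeying
\eqref{intro:conv}, provided each summand is replaced by the constant
term of its Laurent series in $\eta$. The pole has order at most $|S|$,
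so logarithms appear up to at most that power.

\section{Special Cases}
\label{cases}
For $n=3$ there are no channels and there is only one set $S$. The
right-hand side of \eqref{tree:main} becomes
$\frac12\prod_e\Gamma(\delta_e)X_e^{-\delta_e}$ with
$\delta_{12}=\frac12(\Delta_1+\Delta_2-\Delta_3)$ and so on, which
reproduces the $3$-point function of \cite{Mueck}.

For $n=4$ there are four triangles, and each $\Phi_S$ is an Appell
series $F_4$ in $u=u_{24}$ and $v=u_{13}$, as in
\cite{Dolan,Loebbert}. To test the logarithmic case, take
$\Delta=(1+2x,1,1,1)$. Up to a common factor that tends to $1$, the four
leading terms of $2X_{13}X_{24}D$ are
\begin{multline*}
  \Gamma(x)^2\Gamma(1-x)+\Gamma(x)\Gamma(-x)\Gamma(1+x)(u^x+v^x)\\
  +\Gamma(-x)^2\Gamma(1+x)\Gamma(1+2x)(uv)^x.
\end{multline*}
As $x\to0$ the poles cancel and leave $\ln u\ln v+\pi^2/3$. This is the
known behaviour of the box function \cite{Usyukina}.

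For $n=5$ there are ten triangles and one pentagram. With
$u_i=u_{i-1,i+1}$, the latter contributes
\begin{multline}
\label{cases:pent}
  \Phi_\star=\frac L2\sum_{k_1,\ldots,k_5\ge0}\ \prod_{i=1}^5
  u_i^{\frac12(\Delta_i+\Delta_{i+1})}\frac{(-u_i)^{k_i}}{k_i!}\\
  \times\Gamma\left(\tfrac12\Sigma-\Delta_{i+3}-\Delta_{i+4}
  +k_i+k_{i+1}-k_{i+3}\right).
\end{multline}
For $n=6$ there are $20$ triangles and $6$ pentagrams, and for $n=7$
there are $35+21+1$ series.

We can now compare with the reconstruction conjecture \cite{AM1,AM2}. It
states that $2D/\prod_i\Gamma(\Delta_i)$ is a sum of $\binom n3$ terms,
one for each triple $S$. In our notation, each term is a constant times
$X^{-\delta^S}$ times a power series in the cross ratios $u^{k^f}$,
$f\notin T_S$. (The graph $T_S$ is the set of basis chords of
\cite[Sec.~2]{AMZ}.) The cross ratios are independent variables there,
as they are here, and a common domain of convergence of such power
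series reaches down to $u=0$. But we showed at the end of
Sec.~\ref{tree} that, under \eqref{intro:conv} and \eqref{tree:gen}, the
exponents with $|S|\ge5$ must occur as well. Thus the conjecture fails
for every $n\ge5$, whatever the coefficients of the power series, and
\eqref{tree:main} is its correct form.

The failure for $n=5$ can be checked without any differential equations.
Put $\Delta_i=1$, $X_{i,i+2}=1$ and $X_{i,i+1}=t$, so that all $u_i=t$.
Dominated convergence in \eqref{intro:D} gives
$2D\to\Gamma(\frac12)^5=\pi^{5/2}$ as $t\to0$. However, every triangle
inscribed in a pentagon contains a side $e$ of the pentagon, and
$\delta^S_e=-\frac12$ for such a side. All ten triangle terms are
therefore $O(t^{1/2})$.

Two tests of the ten-term formula were made in \cite{AM1}. The first was
the reduction to $n=4$ at $\Delta_5=0$. It cannot detect
\eqref{cases:pent}, because $\Phi_\star/\Gamma(\Delta_5)$ vanishes there
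for generic values of the other dimensions. The second concerned the
case $\Delta_i=1$, where
\begin{equation}
\label{cases:det}
  2\Phi_\star=\pi^{5/2}\left(\tfrac12\det X\right)^{-1/2}
\end{equation}
and $X$ is the symmetric matrix with zero diagonal. To see this, note
that the inverse square root of a symmetric determinant is a Gaussian
integral for positive matrices. It therefore obeys the second set of
equations in \eqref{intro:gkz} identically, and it obeys the first set
when the diagonal vanishes. Both sides of \eqref{cases:det} are thus
solutions, and they are holomorphic and equal where all $X_{i,i+1}=0$.
By homogeneity, their Taylor coefficients in these five variables are
monomials in the $X_{i,i+2}$ with half-odd exponents. The second set of
equations fixes these coefficients in terms of the leading one, which
proves \eqref{cases:det}. The known pentagon is a sum of logarithms
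divided by $\sqrt{-\det X}$ \cite{Nandan}. In this case the missing term
only adds a constant to those logarithms, as a change of branch would.

\section{Conclusions}
\label{conc}
We have extended the evaluation of the contact correlators in
\cite{Mueck} from three and four points of equal dimension to any number
of points and all dimensions in the range \eqref{intro:conv}. The
expansion at small cross ratios has one series for each odd star polygon
on the $n$ labels, and none of them can be omitted. The same
coefficients give the correlator at every Euclidean configuration,
either as a single integral or as a convergent series. The formulae
apply equally to the one-loop conformal integral, for which they replace
the conjecture of \cite{AM1,AM2}.

We have not treated exchange diagrams, which enter at higher order in
the couplings, and we do not claim that the radius $1/16$ is optimal.
After a suitable ordering of the points, the internal lines of any tree
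diagram are channels in the sense of Sec.~\ref{kin}, so the same
variables may be useful for that problem.

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~Maldacena, hep-th/9711200.
\bibitem{Gubser} S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov,
hep-th/9802109.
\bibitem{Witten} E.~Witten, hep-th/9802150.
\bibitem{Mueck} W.~M\"uck and K.~S.~Viswanathan, \emph{Conformal field
theory correlators from classical scalar field theory on $AdS_{d+1}$},
hep-th/9804035.
\bibitem{DHoker} E.~D'Hoker, D.~Z.~Freedman, S.~D.~Mathur, A.~Matusis
and L.~Rastelli, hep-th/9903196.
\bibitem{Dolan} F.~A.~Dolan and H.~Osborn, hep-th/0006098 and
hep-th/0011040.
\bibitem{Symanzik} K.~Symanzik, Lett.\ Nuovo Cim.\ \textbf{3} (1972)
734.
\bibitem{Penedones} J.~Penedones, arXiv:1011.1485.
\bibitem{AM1} K.~Alkalaev and S.~Mandrygin, \emph{Multipoint conformal
integrals in $D$ dimensions. Part I}, arXiv:2502.12127.
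\bibitem{Hexagon} B.~Ananthanarayan, S.~Banik, S.~Friot and S.~Ghosh,
arXiv:2007.08360.
\bibitem{Banik} S.~Banik and S.~Friot, arXiv:2309.00409.
\bibitem{Loebbert} F.~Loebbert, D.~M\"uller and H.~M\"unkler,
arXiv:1912.05561.
\bibitem{Rigatos} K.~C.~Rigatos and X.~Zhou, arXiv:2206.07924.
\bibitem{Pal} A.~Pal and K.~Ray, arXiv:2303.17326.
\bibitem{Klausen} R.~P.~Klausen, arXiv:1910.08651.
\bibitem{Matsubara} S.-J.~Matsubara-Heo, arXiv:1904.00565.
\bibitem{AM2} K.~Alkalaev and S.~Mandrygin, \emph{Multipoint conformal
integrals in $D$ dimensions. Part II}, arXiv:2507.01904.
\bibitem{AMZ} K.~Alkalaev, S.~Mandrygin and Y.~Zalishchansky,
\emph{Diagrammatic construction of GKZ systems for polygonal functions},
arXiv:2609.38030.
\bibitem{DST} J.~A.~De~Loera, B.~Sturmfels and R.~R.~Thomas,
Combinatorica \textbf{15} (1995) 409.
\bibitem{GKZ} I.~M.~Gelfand, A.~V.~Zelevinsky and M.~M.~Kapranov,
Funct.\ Anal.\ Appl.\ \textbf{23} (1989) 94.
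\bibitem{Adolphson} A.~Adolphson, Duke Math.\ J.\ \textbf{73} (1994)
269.
\bibitem{Bandelt} H.-J.~Bandelt and A.~W.~M.~Dress, Adv.\ Math.\
\textbf{92} (1992) 47.
\bibitem{Hardy} G.~H.~Hardy, \emph{Divergent Series}, Oxford University
Press, 1949.
\bibitem{Usyukina} N.~I.~Usyukina and A.~I.~Davydychev, Phys.\ Lett.\ B
\textbf{298} (1993) 363.
\bibitem{Nandan} D.~Nandan, M.~F.~Paulos, M.~Spradlin and A.~Volovich,
arXiv:1301.2500.
\end{thebibliography}

\end{document}
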